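\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\congc}{\textsf{CONGESTED CLIQUE}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}

\title{\textbf{Derandomizing Low-Space Massively Parallel Computation\\
without Graph Sparsification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the low-space Massively Parallel Computation (\MPC) model, an $n$-node graph is
spread over machines that hold $O(n^\eps)$ words each. Czumaj, Davies, and Parter
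proved that \emph{Maximal Matching} and \emph{Maximal Independent Set} can be solved
deterministically in this model in $O(\log\Delta+\log\log n)$ rounds and
$O(m+n^{1+\eps})$ total space. Since the edges of one node may overflow a machine,
most of their proof is devoted to sparsifying the graph.

We give a short proof of the same theorem that needs no sparsification. We run Luby's
algorithm on the graph as it stands and choose its priorities one digit at a time,
guided by a quadratic estimator that can be evaluated with two summations. One
estimator serves both problems, and the special case of a single digit handles graphs
of low degree. The proof uses no concentration bound, no coloring, and no reduction
between the two problems. Its only external ingredients are constant-round sorting and
prefix sums.
\end{abstract}

\section{Introduction}

The \emph{Massively Parallel Computation (\MPC)} model of Karloff et al.~\cite{KSV10}
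describes a cluster of machines, each of which sees only a small piece of the input.
Maximal matching and maximal independent set (MIS) are standard test cases for
derandomization in this model. Both are solved by $O(\log n)$ phases of a very simple
randomized procedure \cite{ABI86,Luby86}, and one would like to find good random
choices for a phase in a constant number of rounds. This paper shows that this can be
done directly, even when a neighborhood is too large for any one machine.

\paragraph{The \MPC model.}
The input is a simple graph with $n$ nodes, $m$ edges, and maximum degree $\Delta$,
divided arbitrarily among the machines. Each machine stores $S$ words of $O(\log n)$
bits. In a \emph{round}, every machine computes without restriction on its own data,
and then sends and receives at most $S$ words. The output may stay distributed. The
\emph{total space} is $S$ times the number of machines. We seek \emph{fully scalable}
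algorithms, which work with $S=O(n^\eps)$ for every constant $\eps>0$.

\paragraph{Known bounds.}
With randomization, Ghaffari and Uitto~\cite{GU19} solve both problems in
$\widetilde O(\sqrt{\log n})$ rounds. Ghaffari et al.~\cite{GKU19} give a conditional
lower bound of $\Omega(\log\log n)$ for component-stable algorithms. The deterministic
bound of $O(\log\Delta+\log\log n)$ is due to Czumaj, Davies, and Parter~\cite{CDP21},
who later lowered the additive term~\cite{CDP21b}. Fischer, Giliberti, and
Grunau~\cite{FGG23} reduced the total space of the underlying $O(\log n)$-round
algorithm to $O(m+n)$, and obtained bounds in terms of arboricity. Sparsification has
also been used to deal with oversized neighborhoods in later work on ruling
sets~\cite{GP24} and hitting sets~\cite{CDMV26}.

\subsection{New results}

Our contribution is a simpler proof of the main theorem of~\cite{CDP21}.

\begin{theorem}[Maximal Matching and MIS \cite{CDP21}]\label{thm:main}
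Fix a constant $\eps>0$. There are deterministic \MPC algorithms for
\textbf{maximal matching} and for \textbf{MIS} that take $O(\log\Delta+\log\log n)$
rounds, with $O(n^\eps)$ words per machine and $O(m+n^{1+\eps})$ words in total.
\end{theorem}

\subsubsection{Our approach: fixing priorities digit by digit}

A phase of Luby's algorithm assigns priorities and selects the local minima. We write
each priority as $t$ digits in base $Q$, and take each digit from its own hash
function. The functions need only be pairwise independent \emph{up to a factor of two},
and there is such a family of size $(Q\log n)^{O(1)}$. We bound the progress of a phase
from below by a quadratic expression. If its quadratic part is inflated by a factor of
two for each digit still undecided, then fixing a digit at random does not decrease it
in expectation. This one observation is used twice.

For an $O(\log n)$-round algorithm, we let $Q$ be a small power of $n$, so that $t$ is
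constant and all candidates for the next digit can be tried at once. The quadratic
expression depends on a neighborhood only through sums over it, so the neighborhood may
be split among many machines.

For small $\Delta$, we let $t=1$ and $Q=O(\Delta)$. A phase then has a seed of
$O(\log\Delta+\log\log n)$ bits. We can therefore try all seeds for
$\Theta(\log n/(\log\Delta+\log\log n))$ consecutive phases at once, which gives the
bound in Theorem~\ref{thm:main}.

\subsubsection{Implications to \congc}

Czumaj et al.~\cite{CDP21} combine Theorem~\ref{thm:main} with an algorithm of
Censor-Hillel et al.~\cite{CPS17} to solve both problems in $O(\log\Delta)$ rounds of
\congc. That deduction does not depend on how the theorem is proved, and we do not
repeat it.

\paragraph{Comparison with Czumaj et al.\ \cite{CDP21} and other earlier work.}
The proof in~\cite{CDP21} picks out a class of good nodes and sparsifies the graph in
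stages, maintaining two invariants by tail bounds for limited independence. It then
analyzes a Luby phase on the sparse graph. All of this is done once for matching and
again for MIS. For small $\Delta$, it also colors $G^2$ and passes to the line graph.
Here these steps are replaced by Lemmas~\ref{lem:hash}, \ref{lem:win},
and~\ref{lem:est}. We keep from~\cite{CDP21} the division into two regimes and the
simultaneous search over several phases in Section~\ref{sec:low}. Fischer et
al.~\cite{FGG23} already use a pessimistic estimator that needs only one-hop
neighborhoods, but for the bound of Theorem~\ref{thm:main} they invoke~\cite{CDP21}.

The closest antecedent of Section~\ref{sec:high} is the PRAM algorithm for MIS of
Harris~\cite{Harris19}, which extends a technique of Luby~\cite{Luby93}. It fixes the
most significant bits of all variables first and evaluates a bilinear estimator in
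factored form, and we borrow both ideas. Harris treats each block of bits with Fourier
transforms and linear codes, and uses $(m+n)n^{o(1)}$ processors. We treat a block by
exhaustive search, which is possible because we tolerate a constant-factor error.

The other ingredients also have known sources. Lemma~\ref{lem:win} is the counting
argument of M\'etivier et al.~\cite{MRSZ11}. Broder et al.~\cite{BCFM00} showed that
pairwise independence gives each element a fair chance, up to a constant, of being a
minimum. A penalty coefficient that changes from step to step to absorb errors appears
in Faour et al.~\cite{FGGKR23}. Lemma~\ref{lem:hash} is a standard construction in the
spirit of~\cite{NN93,AGHP92}, and similar polynomials are used to shorten seeds
in~\cite{FGG22}. Aggregation trees for single nodes appear in~\cite{BKM20}. What is new
here is the way these ideas are combined, in particular the single
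estimator~\eqref{eq:phi} for both problems and both regimes.

\section{Preliminaries}

We may assume that $\eps\le1$, that $\Delta\ge1$, that the nodes are numbered
$1,\dots,n$, and that $n$ exceeds a constant depending on $\eps$. Logarithms are binary,
and we put $s=\lceil n^\eps\rceil$. The algorithms delete nodes as they run. The symbols
$n,m,\Delta$ always refer to the input, while $E$ and $d(\cdot)$ denote the edge set and
the degrees of the current graph.

\subsection{Luby's algorithm}\label{sec:luby}

The \emph{items} are the nodes in the case of MIS, and the edges in the case of
matching. Each item is named by a distinct string of $k=2\lceil\log n\rceil$ bits (an
edge is named by its endpoints). Two items \emph{conflict} if they are adjacent nodes,
or distinct edges with a common endpoint. For a node $y$ of the current graph, let
\[
L(y)=\begin{cases}
\text{the set consisting of $y$ and its neighbors} & \text{for MIS},\\
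\text{the set of edges incident to $y$} & \text{for matching}.
\end{cases}
\]

\begin{algorithm}[H]
\caption{One phase of Luby's algorithm, with priorities $z$}
\begin{algorithmic}
\State Select each item $i$ such that $z(i)<z(w)$ for all items $w$ conflicting with $i$
\State Add the selected items to the output
\State Delete each node $y$ for which $L(y)$ contains a selected item
\end{algorithmic}
\end{algorithm}

Whatever priorities are used, the output contains no conflicting pair, and every deleted
item is in the output or conflicts with an item in it. So once no edges remain, we have
a maximal matching or, after adding the surviving nodes, an MIS.

\subsection{Communication in low-space \MPC}

We use the following result as a black box.

\begin{lemma}[\cite{Goodrich99,GSZ11}]\label{lem:sort}
Given $N\le n^{O(1)}$ records of $O(1)$ words each, one can sort them and compute prefix
sums deterministically in $O(1)$ rounds, with $O(s)$ space per machine and $O(N+s)$
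total space.
\end{lemma}

It is needed only to lay out the input. Each node $y$ receives a \emph{group} of
$\lfloor d(y)/s\rfloor+1$ consecutive machines. The group stores a copy of every edge at
$y$, with at most $s$ copies per machine, and each copy records where the other copy of
its edge is stored. To set this up, sort the copies by node, use prefix sums to assign
them to machines, and sort them by edge to pair them. There are at most $n+2m/s$
machines, each with $O(s)$ words, so the total space is $O(m+n^{1+\eps})$. The layout
never changes; deleted edges are just marked.

\begin{lemma}\label{lem:comm}
In this layout, each of the following takes $O(1)$ rounds.
\begin{enumerate}
\item[(a)] Every node sends $O(1)$ words along each of its edges.
\item[(b)] Given on every machine a vector with at most $\sqrt s$ entries of $O(1)$
words each, every group computes the coordinatewise sum (or minimum) of its vectors and
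announces it to its members. The same can be done for the set of all machines.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a machine sends and receives $O(1)$ words per stored copy. For (b), pass the
vectors up and down a tree of fan-in $\lfloor\sqrt s\rfloor$. A machine handles $O(s)$
words per round, and the depth is $O(1/\eps)$ as there are at most $n^2$ machines.
\end{proof}

Thus $\Delta$, $|E|$, and the current degrees can be computed in $O(1)$ rounds. A phase
also takes $O(1)$ rounds, provided every machine can evaluate $z$. Indeed, the group of
$y$ finds the least priority in $L(y)$ and the number of items attaining it. A node $y$
is selected exactly when it is the unique minimum of $L(y)$, and an edge $\{u,v\}$
exactly when it is the unique minimum of both $L(u)$ and $L(v)$. A constant number of
further uses of Lemma~\ref{lem:comm} spread the selections and deletions.

\subsection{Families of almost pairwise independent hash functions}

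\begin{lemma}\label{lem:hash}
For every power of two $Q\ge2$ there is an explicit family $\HH_Q$ of at most $(2kQ)^3$
functions $h:\{0,1\}^k\to\{0,\dots,Q-1\}$, counted with multiplicity, with the following
properties. For a uniformly random $h\in\HH_Q$, each value $h(i)$ is uniform, and for
all $i\ne w$ and all nonnegative functions $f,g$,
\[
\Exp{f(h(i))\,g(h(w))}\le 2\,\Exp{f(h(i))}\,\Exp{g(h(w))}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the field of characteristic two with $kQ\le|F|<2kQ$, and let
$\pi:F\to\{0,\dots,Q-1\}$ take each value equally often. Let $P_i\in F[X]$ be the
polynomial of degree less than $k$ whose coefficients are the bits of $i$. The family
consists of the functions
\[
h(i)=\pi\bigl(b\,P_i(a)+c\bigr),\qquad (a,b,c)\in F^3 .
\]
For every fixed $a$, the choice of $c$ makes $h(i)$ uniform. If $P_i(a)\ne P_w(a)$, then
the choice of $(b,c)$ makes $h(i)$ and $h(w)$ independent. The remaining case,
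$P_i(a)=P_w(a)$, has probability at most $k/|F|\le1/Q$. Hence for all $\alpha,\beta$,
\[
\Prob{h(i)=\alpha,\ h(w)=\beta}\le\frac1{Q^2}+\frac1Q\cdot\frac1Q=\frac2{Q^2}.
\]
Multiply by $f(\alpha)g(\beta)$ and sum over $\alpha$ and $\beta$.
\end{proof}

\paragraph{Roadmap.}
Section~\ref{sec:high} analyzes one phase and derandomizes it in $O(1)$ rounds.
Section~\ref{sec:low} uses the same analysis to run many phases at once when $\Delta$ is
small.

\section{Maximal matching and MIS in $O(\log n)$ \MPC rounds}\label{sec:high}

In this section we prove the following bound, which already gives
Theorem~\ref{thm:main} when $\Delta=n^{\Omega(1)}$.

\begin{theorem}\label{thm:logn}
Both problems can be solved deterministically in $O(\log n)$ rounds, with $O(n^\eps)$
space per machine and $O(m+n^{1+\eps})$ total space.
\end{theorem}

We first express the progress of a phase as a sum over edges. We then bound this sum by
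an estimator, and finally show how the machines maximize the estimator.

\subsection{Counting the deleted edges}

For each edge $e=\{u,v\}\in E$, call the endpoint of larger degree its \emph{head} and
the other its \emph{tail}, breaking ties by node number. Let $d_e$ be the degree of the
head. Let the item $i_e$ be the tail of $e$ for MIS, and $e$ itself for matching. In
both cases,
\begin{equation}\label{eq:size}
i_e\in L(y)\quad\text{and}\quad |L(y)\setminus\{i_e\}|\le d_e
\qquad\text{for each }y\in e .
\end{equation}
We say that $e$ \emph{wins} if $z(i_e)<z(w)$ for every item $w\ne i_e$ in
$L(u)\cup L(v)$.

\begin{lemma}\label{lem:win}
A phase deletes at least $\frac12\sum_{e\text{ wins}}d_e$ edges.
\end{lemma}

\begin{proof}
Suppose that $e=\{u,v\}$ wins and has head $v$. Every item conflicting with $i_e$ lies
in $L(u)\cup L(v)$, so $i_e$ is selected and $v$ is deleted. Two edges with head $v$
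have different items, and only one of these can be the strict minimum of $L(v)$. So the
winning edges have distinct heads. The sum of the degrees of these heads counts only
deleted edges, each at most twice.
\end{proof}

\subsection{A pessimistic estimator}\label{sec:est}

Let $Q$ be a power of two and $t\ge1$ an integer such that
\begin{equation}\label{eq:param}
Q^t\ge 2^{t+3}\Delta .
\end{equation}
Given $h_1,\dots,h_t\in\HH_Q$, we use the priorities
$z(i)=\sum_{j=1}^t h_j(i)\,Q^{-j}$. For the analysis, let the $h_j$ be independent and
uniformly random, so that $z(i)$ is uniform on the multiples of $Q^{-t}$ in $[0,1)$.
For $0\le j\le t$, put
\[
p_j(i,\tau)=\Prob{z(i)<\tau\mid h_1,\dots,h_j}.
\]
This is the fraction of ways to complete the digits $h_1(i),\dots,h_j(i)$ to a $t$-digit
number below $\tau$. In particular, it depends on the hash functions only through those
$j$ digits.

Give each edge $e$ a \emph{threshold} $\tau_e$, namely the power of two with
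\begin{equation}\label{eq:tau}
2^{-(t+3)}<d_e\tau_e\le2^{-(t+2)} .
\end{equation}
The edge certainly wins if $i_e$ is the only item in $L(u)\cup L(v)$ with priority below
$\tau_e$. This suggests the estimator
\begin{equation}\label{eq:phi}
\Phi_j=\sum_{e\in E}\ \sum_{y\in e}\ d_e\,p_j(i_e,\tau_e)
\Bigl(\frac12-2^{t-j}\sum_{w\in L(y)\setminus\{i_e\}}p_j(w,\tau_e)\Bigr),
\end{equation}
which is a function of $h_1,\dots,h_j$.

\begin{lemma}\label{lem:est}
The estimator has the following properties.
\begin{enumerate}
\item[(i)] $\Phi_0\ge|E|/2^{t+4}$.
\item[(ii)] For $1\le j\le t$ and any fixed $h_1,\dots,h_{j-1}$, the mean of $\Phi_j$
over $h_j\in\HH_Q$ is at least $\Phi_{j-1}$.
\item[(iii)] $\Phi_t\le\sum_{e\text{ wins}}d_e$ for all $h_1,\dots,h_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:param} and \eqref{eq:tau}, $\tau_e>Q^{-t}$. Both numbers are powers of
two, so $\tau_e$ is a multiple of $Q^{-t}$, and $p_0(i,\tau_e)=\tau_e$ for every item
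$i$. By \eqref{eq:size} and \eqref{eq:tau}, each bracket in \eqref{eq:phi} is at least
$\frac12-2^td_e\tau_e\ge\frac14$. Thus each edge contributes at least
$d_e\tau_e/2>2^{-(t+4)}$.

(ii) With $h_1,\dots,h_{j-1}$ fixed, $p_j(i,\tau)$ is a nonnegative function of $h_j(i)$
alone, and its mean is $p_{j-1}(i,\tau)$. So the linear terms of $\Phi_j$ average to
those of $\Phi_{j-1}$. For $w\ne i_e$, Lemma~\ref{lem:hash} gives
\[
\Exp{2^{t-j}\,p_j(i_e,\tau_e)\,p_j(w,\tau_e)}
\le 2^{t-(j-1)}\,p_{j-1}(i_e,\tau_e)\,p_{j-1}(w,\tau_e).
\]
So each subtracted term is on average at most its counterpart in $\Phi_{j-1}$.

(iii) Here $p_t(i,\tau)$ is the indicator of $z(i)<\tau$. An edge $e$ contributes
$d_e\,p_t(i_e,\tau_e)(1-N_e)$, where $N_e$ counts the pairs $(y,w)$ with $y\in e$,
$w\in L(y)\setminus\{i_e\}$, and $z(w)<\tau_e$. This is positive only if
$z(i_e)<\tau_e$ and $N_e=0$. In that case it equals $d_e$, and $e$ wins.
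\end{proof}

\begin{corollary}\label{cor:phase}
Assume \eqref{eq:param}. If $h_j$ is chosen to maximize $\Phi_j$ for $j=1,\dots,t$ in
turn, then the resulting phase deletes at least $|E|/2^{t+5}$ edges.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:est},
$\sum_{e\text{ wins}}d_e\ge\Phi_t\ge\dots\ge\Phi_0\ge|E|/2^{t+4}$. Now apply
Lemma~\ref{lem:win}.
\end{proof}

\subsection{Fixing a digit in $O(1)$ rounds}

Let $Q$ be the largest power of two not exceeding $n^{\eps/8}$, and let
$t=\lceil16/\eps\rceil$. Then $n^2/2^t\le Q^t\le n^3$, so \eqref{eq:param} holds for
large $n$. Every threshold lies in the set $T$ of powers of two in $[Q^{-t},1]$, and
\[
|\HH_Q|\cdot|T|=O(n^{3\eps/8}\log^4 n)\le\sqrt s .
\]
All the numbers below are polynomially bounded integer multiples of $Q^{-2t}/2$, so each
is stored exactly in $O(1)$ words.

At the start of a phase, the nodes send their current degrees along their edges. After
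this, any machine that stores a copy of $e$ knows $d_e$, $i_e$, and $\tau_e$.

\begin{lemma}\label{lem:digit}
If all machines know $h_1,\dots,h_{j-1}$, then in $O(1)$ rounds they can agree on a
function $h_j$ that maximizes $\Phi_j$.
\end{lemma}

\begin{proof}
Write $p^h$ for the function $p_j$ obtained when $h_j=h$. Any machine can evaluate
$p^h(w,\tau)$ from the name of $w$. We apply Lemma~\ref{lem:comm}(b) twice.

First, the group of each node $y$ computes the table
\[
B_y(h,\tau)=\sum_{w\in L(y)}p^h(w,\tau),\qquad (h,\tau)\in\HH_Q\times T .
\]
Each undeleted edge stored in the group supplies one item of $L(y)$. For MIS, the first
machine of the group also supplies $y$. Every machine accumulates its own items into a
single vector of length at most $\sqrt s$, and the group sums these vectors.

Second, when $h_j=h$, the term of \eqref{eq:phi} indexed by $(e,y)$ equals
\[
d_e\,p^h(i_e,\tau_e)
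\Bigl(\frac12-2^{t-j}\bigl(B_y(h,\tau_e)-p^h(i_e,\tau_e)\bigr)\Bigr).
\]
The machine that stores the copy of $e$ in the group of $y$ can now compute this for
every $h$. Each machine accumulates its terms into a single vector indexed by $h$. The
sum of these vectors over all machines lists the value of $\Phi_j$ for every $h$, and
all machines take the first maximizer.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:logn}}

In each phase, we apply Lemma~\ref{lem:digit} for $j=1,\dots,t$ and then run the phase
with the resulting priorities. As $t$ is constant, this takes $O(1)$ rounds, and by
Corollary~\ref{cor:phase} it deletes a constant fraction of the edges. No edge remains
after $O(\log n)$ phases. Each machine of the layout uses $O(s)$ words throughout, which
gives both space bounds.\footnote{The hidden constant in the round bound is
$2^{O(1/\eps)}$. It becomes polynomial in $1/\eps$ if one takes $|F|\ge tkQ$ in
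Lemma~\ref{lem:hash}. The factor $2$ there is then $1+1/t$, and the factor $2^{t-j}$ in
\eqref{eq:phi} can be replaced by $(1+1/t)^{t-j}<3$.}\qed

\section{MIS and maximal matching in $O(\log\Delta+\log\log n)$ \MPC rounds}
\label{sec:low}

We now use Section~\ref{sec:est} with $t=1$, and with $Q$ the least power of two that is
at least $16\Delta$. Then \eqref{eq:param} holds, and Corollary~\ref{cor:phase} says the
following.
\begin{quote}
$(*)$\quad Whatever the current graph is, there is an $h\in\HH_Q$ such that the phase
with priorities $h/Q$ deletes at least $|E|/64$ edges.
\end{quote}
Put
\[
K=(2kQ)^3\qquad\text{and}\qquad
\ell=\left\lfloor\frac{\eps\log n}{4\log K}\right\rfloor .
\]
Then $|\HH_Q|\le K$ and $\log K=O(\log\Delta+\log\log n)$. If $\ell=0$, then
$\log n=O(\log K)$, and Theorem~\ref{thm:logn} already gives the required bound. So
assume that $\ell\ge1$. We have $\Delta<K\le K^{4\ell}\le s$, and hence the group of
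each node is a single machine. Following~\cite{CDP21}, we run \emph{stages} of $\ell$
phases each.

\subsection{Gathering neighborhoods}

The \emph{$r$-ball} of $v$ consists of the nodes within distance $r$ of $v$ in the input
graph, together with their adjacency lists. Let $\rho$ be the least power of two
exceeding $2\ell$, so that $2\ell+1\le\rho\le4\ell$. Since $K\ge(2\Delta)^3$, a
$\rho$-ball occupies at most $(2\Delta)^{\rho+1}\le K^{2\ell}\le\sqrt s$ words.

We collect these balls by repeated doubling~\cite{LW10}. Each node learns its $1$-ball by
exchanging adjacency lists with its neighbors. If every node then sends its $r$-ball to
all nodes in that ball, every node learns its $2r$-ball. In each such round, a machine
sends and receives at most $\sqrt s$ balls of at most $\sqrt s$ words each. All nodes
know their $\rho$-balls after $O(\log\rho)=O(\log\log n)$ rounds.

\subsection{Implementing a stage in $O(1)$ rounds}

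\begin{lemma}\label{lem:stage}
Suppose that every node knows its $\rho$-ball and which nodes in it have been deleted.
Then in $O(1)$ rounds one can run $\ell$ phases that leave at most $(63/64)^\ell|E|$
edges, and restore this assumption.
\end{lemma}

\begin{proof}
By the \emph{fate} of a node $y$ we mean whether it is deleted, and whether it joins the
independent set or, for matching, which edge at $y$ is selected. In one phase, the fate
of $y$ is determined by the hash function and by the current subgraph on the nodes
within distance $2$ of $y$. By induction, for $\ell$ phases with given hash functions,
distance $2\ell$ suffices.

Since $\rho\ge2\ell+1$, the machine of $v$ can therefore find the fate of $v$ and of all
its neighbors under any sequence in $\HH_Q^{\ell}$. For each sequence, it computes the
degree of $v$ after the $\ell$ phases, taken to be zero if $v$ is deleted. This gives a
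vector of length at most $K^\ell\le\sqrt s$. Summing these vectors by
Lemma~\ref{lem:comm}(b) yields, for each sequence, twice the number of surviving edges.
All machines adopt the first sequence that minimizes this number. By $\ell$ successive
applications of $(*)$, some sequence leaves at most $(63/64)^\ell|E|$ edges, and hence
so does the adopted one.

Finally, each node records its fate under the adopted sequence, and each deleted node
notifies the nodes in its $\rho$-ball.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

The input has fewer than $n^2$ edges, so by Lemma~\ref{lem:stage} none remains after
$O((\log n)/\ell)$ stages. As $\ell\ge1$, we have $\ell\ge\eps\log n/(8\log K)$. The
number of stages is therefore $O(\log K)=O(\log\Delta+\log\log n)$. Each stage takes
$O(1)$ rounds, and gathering the balls takes $O(\log\log n)$ rounds. Each machine of the
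layout uses $O(s)=O(n^\eps)$ words, so the total space is $O(m+n^{1+\eps})$. By
Section~\ref{sec:luby}, we obtain a maximal matching or an MIS.\qed

\section{Conclusions}

We have derived the deterministic $O(\log\Delta+\log\log n)$ bound for maximal matching
and MIS from one estimator and one small hash family. Sparsification can be avoided
because the estimator sees a neighborhood only through sums, and because a factor of two
per digit is affordable when there are only constantly many digits. The same approach
may simplify other low-space derandomizations whose analysis uses only pairwise
independence.

\end{document}
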